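# Conductance of dense mixtures of nanowires and nanorings: Exact leading corrections to the mean-field approach

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the sheet conductance of a planar Poisson network of zero-width sticks and rings with resistance per unit length $\rho$ and junction resistance $R_\mathrm j$. We prove that the known mean-field formula is an upper bound at every number density $n$. Its relative error at large $n$ is $O(n^{-1}\ln n)$, uniformly in the composition and the resistances. We then determine the leading term of this error. For $\rho>0$, sticks produce a negative term that is logarithmic in $n$, while a network of rings of radius $r$ loses exactly $1/(2\rho r)$ in the dense limit. For $\rho=0$, the correction is linear in $n$, with a coefficient given by a deterministic variational problem. Each correction is established by matching upper and lower bounds.

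## I. Introduction

Random films of metallic nanowires and nanorings combine optical transparency with low sheet resistance. Designing an electrode from such a film requires knowing how its conductance depends on the amount of metal, the shapes of the fillers, and the quality of their contacts.

Tarasevich and Eserkepov [1] treated a mixture of sticks of length $l$ and rings of radius $r$, with number densities $n_\mathrm s$ and $n_\mathrm r$. Extending results for the pure systems [2,3], they obtained in the mean-field approximation (MFA)

$$
\sigma_\mathrm{MF}=\frac{n_\mathrm s l}{2\rho}\left[1-\frac{2}{\lambda l}\tanh\frac{\lambda l}{2}\right]+\frac{\pi r n_\mathrm r}{\rho}\,\frac{\lambda^2r^2}{1+\lambda^2r^2},
\tag{1}
$$

where

$$
\lambda^2=\frac{\rho\nu}{R_\mathrm j},\qquad \nu=\frac{2\Lambda}{\pi},\qquad \Lambda=n_\mathrm s l+2\pi r n_\mathrm r .
\tag{2}
$$

Here $\Lambda$ is the wire length per unit area and $\nu$ is the mean number of junctions per unit wire length. For equal wire and junction resistances, their simulations fell slightly below Eq. (1).

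The MFA was later applied to arcs [4]. Tarasevich *et al.* [5] refined it for sticks by allowing general orientations and a random number of contacts per stick. Their wire is still immersed in a uniform field. For Voronoi networks, the same authors noted that potential fluctuations lower the mean-field estimate, and evaluated this effect numerically [6]. Effective-medium estimates for stick networks have been found to exceed direct calculations by factors of about two or more [7]. In a different setting, formal inverse-density expansions are known for Laplacians on random point sets [8]; these are related to the case $\rho=0$.

We know of no error bound for Eq. (1), and of no calculation of the fluctuation correction for resistive wires. The purpose of this work is to supply both. The correction turns out to be unbounded for sticks. A stick collects current near one end and releases it near the other, and the surrounding network presents a logarithmic spreading resistance to this current. A logarithmic two-point resistance has been observed in these networks [9], but it does not enter the MFA.

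Section II A defines the model, and Sec. II B derives the bounds. Section III collects the results and compares them with earlier formulas. Section IV lists what remains open.

## II. Methods

### A. Model

The fillers $\gamma$ form a homogeneous, isotropic Poisson process $\eta$ in the plane, with intensity measure $\mu$. Let $\mu_0$ be the corresponding measure on fillers centered at the origin. Its mass is $n=n_\mathrm s+n_\mathrm r$. Every crossing is a junction. We put

$$
a=1/\rho,\qquad g=1/R_\mathrm j,\qquad \sigma_0=a\Lambda/2,\qquad \xi=\max(\lambda^{-1},\nu^{-1}).
$$

A potential $u$ assigns to each filler an $H^1$ function $u_\gamma(s)$ of arc length. A prime on a function denotes $d/ds$, $\mathbf t$ is the unit tangent, and $[u]$ is the voltage across a junction. The symbols $\langle\cdot\rangle$, $\langle\cdot\rangle_\mathrm j$ and $\langle\cdot\rangle_\mathrm f$ denote expectations per unit area of an integral over wires, a sum over junctions, and a sum over fillers. Define

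$$
\mathcal E(u,v)=a\langle u'v'\rangle+g\langle[u][v]\rangle_\mathrm j,\qquad \mathcal E(u)=\mathcal E(u,u).
$$

A potential is *stationary* if it is a measurable function of $\eta$ that moves with $\eta$ under translations. The bulk sheet conductance is the least Joule power in a unit field along the $x$ axis:

$$
\sigma=\inf_{\phi\ \mathrm{stationary}}\mathcal E(x+\phi).
\tag{3}
$$

This is the usual definition in homogenization theory [10], and its Euler–Lagrange equations are Kirchhoff's rules. Either resistance, but not both, may vanish. The corresponding term is then replaced by the constraint $u'=0$ or $[u]=0$. Clearly $\sigma$ is nonincreasing in each resistance.

For any trial potential $u=x+\phi$ of finite power, minimizing along each direction gives

$$
\sigma=\mathcal E(u)-\sup_\chi\frac{\mathcal E(u,\chi)^2}{\mathcal E(\chi)} .
\tag{4}
$$

The supremum is over stationary $\chi$ of finite power. By truncation, $\chi$ may be taken bounded.

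We use two standard facts [11].

- *Mecke formula:* $\mathbb E\sum_{\gamma\in\eta}F_\gamma(\eta\setminus\gamma)=\int\mathbb E F_\gamma(\eta)\,\mu(d\gamma)$.
- *Wiener–Itô isometry:* off-diagonal integrals of symmetric kernels $f$ against $(\eta-\mu)^{\otimes p}$ are orthogonal for different $p$ and have second moment $p!\,\|f\|^2$.

A sum of such integrals with $0\le p\le3$ will be called a *polynomial*.

Throughout Sec. II we set $r=1$ and

$$
d_0=\min(l,1)/100,\qquad b_0=d_0/10 .
$$

Positive constants $c,C,n_*$, and those in $O(\cdot)$, depend only on $l$ unless stated otherwise. Thus $n$, $\nu$ and $\Lambda$ are comparable. From Sec. II B 2 onward we assume $n\ge n_*$, with $n_*$ large.

### B. Analytical consideration

#### 1. The mean-field formula as an upper bound

For a stick at angle $\theta$ to the field, with $|s|\le l/2$, and for a ring with polar angle $\varphi$, let

$$
\psi=-\cos\theta\,\frac{\sinh\lambda s}{\lambda\cosh(\lambda l/2)},\qquad \psi=-\frac{\cos\varphi}{1+\lambda^2},
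\tag{5}
$$

respectively. These are the single-filler solutions underlying Refs. [1–3]. The current $I=a(x'+\psi')$ satisfies $I'=g\nu\psi$ and vanishes at the ends of a stick.

The expected number of crossings of a given element $ds$ by elements $ds_1$ of fillers $\gamma_1$ is $|\mathbf t\times\mathbf t_1|\,ds\,ds_1\,\mu_0(d\gamma_1)$. Its integral is $\nu\,ds$. Under inversion of $\gamma_1$ through its center, this weight is even and $\psi_{\gamma_1}$ is odd. So the value of $\psi$ on the crossing filler has mean zero, and $\langle[\psi]^2\rangle_\mathrm j=\nu\langle\psi^2\rangle$. Therefore

$$
\sigma\le\mathcal E(x+\psi)=\langle Ix'\rangle+\langle(I\psi)'\rangle=\langle Ix'\rangle=\sigma_\mathrm{MF}.
\tag{6}
$$

The bound also holds for $R_\mathrm j=0$, where $\psi=0$. It holds for $\rho=0$ as well, where $x+\psi$ is the abscissa $x_\gamma$ of the filler's center.

#### 2. The field produced by the fillers

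Suppose that $\xi\le b_0$, and put $b=\xi$. Regard $\mathbf j_\gamma=I\mathbf t\,ds$ as a vector measure in the plane, and let $D_\gamma=\operatorname{div}\mathbf j_\gamma$. A hat denotes the Fourier transform. For a stick, with $k_1=\mathbf k\cdot\mathbf t$,

$$
|\hat D_\gamma|=2a|\cos\theta|\,\frac{|\lambda^2\sin(k_1l/2)-\lambda k_1\tanh(\lambda l/2)\cos(k_1l/2)|}{\lambda^2+k_1^2}.
$$

For a ring, $D_\gamma=-a\lambda^2(1+\lambda^2)^{-1}\cos\varphi\,d\varphi$.

Let $S(k)$ be the average of $\int|\hat D_\gamma|^2d\mu_0$ over the directions of $\mathbf k$. For $k\le2\lambda$,

$$
S(k)=a^2n_\mathrm s\left[1-J_0(kl)+O(k/\lambda)\right]+\frac{2\pi^2a^2n_\mathrm r\lambda^4}{(1+\lambda^2)^2}J_1(k)^2,
\tag{7}
$$

where $J_p$ are Bessel functions. A stick has $|\hat D_\gamma|\le a\min(kl,2)$, so for every $k$

$$
S(k)\le Ca^2\left[n_\mathrm s\min(k^2,1)+n_\mathrm r\min(k^2,k^{-1})\right].
\tag{8}
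$$

Choose a smooth cutoff $0\le\vartheta(k)\le1$, supported in $[b,2/b]$ and equal to one on $[2b,1/b]$. Our trial potential is

$$
u=x+\psi+V,\qquad V=\sum_{\gamma\in\eta}h_\gamma,\qquad \hat h_\gamma=\frac{\vartheta\hat D_\gamma}{\sigma_0k^2}.
\tag{9}
$$

Each $h_\gamma$ is a Schwartz function. Thus $V$ is a smooth stationary field with $\mathbb E\nabla V=0$, and it changes no junction voltage.

On the filler $\gamma$, write $V=h_\gamma+V_\gamma$. By the Mecke formula, $V_\gamma$ has the unconditioned law of $V$. Hence

$$
\begin{aligned}
\mathcal E(u)&=\sigma_\mathrm{MF}+2\langle Ih_\gamma'\rangle+\sigma_0\mathbb E|\nabla V|^2+a\langle h_\gamma'^{\,2}\rangle\\
&=\sigma_\mathrm{MF}-\frac{1}{2\pi\sigma_0}\int_0^\infty(2\vartheta-\vartheta^2)S(k)\frac{dk}{k}+a\langle h_\gamma'^{\,2}\rangle .
\end{aligned}
\tag{10}
$$

To bound the last term, restrict $h_\gamma$ to the line containing a stick. Since $\int dk_2/k^2=\pi/|k_1|$, the one-dimensional transform of $h_\gamma'$ is bounded by $a/\sigma_0$. It vanishes for $|k_1|>2/b$, so $\int h_\gamma'^{\,2}ds\le C/(\nu^2b)$. On a ring, $h_\gamma$ is a multiple of $\cos\varphi$ with amplitude at most $(a/\sigma_0)\int J_1^2\,dk/k$. As $\nu b\ge1$,

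$$
a\langle h_\gamma'^{\,2}\rangle\le C\frac a\nu\,(n_\mathrm s+n_\mathrm rb).
\tag{11}
$$

Insert Eq. (7) into Eq. (10) and use

$$
\int_0^{1/b}[1-J_0(kl)]\frac{dk}k=\ln\frac lb+O(1),\qquad \int_0^{1/b}J_1(k)^2\frac{dk}k=\frac12+O(b).
$$

This gives

$$
\mathcal E(u)=\sigma_\mathrm{MF}-\frac a\Lambda\left[\frac{n_\mathrm s}{\pi}\ln\frac lb+\pi n_\mathrm r+O(n_\mathrm s+n_\mathrm rb)\right].
\tag{12}
$$

It remains to show that no other potential does appreciably better.

#### 3. An estimate for violations of Kirchhoff's rule

The supremum in Eq. (4) measures how strongly the trial currents violate Kirchhoff's rule. These violations are correlated with poorly connected regions of the network. The first lemma controls this correlation.

A *weight* $Y$ is a sum or integral of terms $F^2$ and $\sum_{\gamma\in\eta}F_\gamma(\eta\setminus\gamma)^2$, where $F$ and $F_\gamma$ are polynomials and $0<\mathbb EY<\infty$. Write $\mathbb E_YX=\mathbb E(YX)/\mathbb EY$, and define $\mathbb P_Y$ accordingly.

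**Lemma 1.** *Let $W_1,\dots,W_p$ be disjoint sets of fillers of total measure $M$. For each, prescribe one of the deviations $\eta(W_i)\le\mu(W_i)/2$ or $\eta(W_i)\ge2\mu(W_i)$. The $\mathbb P_Y$-probability that all occur is at most $Ce^{-M/10}$. Also, $\mathbb E_Y\eta(W)^8\le C[1+\mu(W)]^8$ for every $W$. The constant does not depend on $Y$.*

*Proof.* Change the intensity to $\tau\mu$, where $1/2\le\tau\le2$ and $\tau=1$ outside a set of finite measure. In each polynomial substitute $\eta-\mu=(\eta-\tau\mu)+(\tau-1)\mu$. The isometry, the Mecke formula and the Cauchy–Schwarz inequality give

$$
\mathbb E_Y\Big[e^{-\int(\tau-1)d\mu}\prod_{\gamma\in\eta}\tau(\gamma)\Big]=\frac{\mathbb E_{\tau\mu}Y}{\mathbb EY}\le C\Big[1+\int(\tau-1)^2d\mu\Big]^3 .
$$

Take $\tau=1/2$ or $2$ on $W_i$, according to the prescribed deviation. On the event in question, the bracket on the left is at least $e^{0.15M}$. This proves the first claim. For the second, take $\tau=1+1/[1+\mu(W)]$ on $W$, which gives $\mathbb E_Y\tau^{\eta(W)}\le C$. ∎

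Now let $b$ be any length with $1/\nu\le b\le b_0$. Let $w$ be a fixed smooth radial probability density, rescaled to be supported in the disc of radius $b$. On a filler, let $\|\cdot\|_*$ be the norm dual to $[\int(\zeta'^2+\zeta^2/b^2)ds]^{1/2}$. Define

$$
\Omega_b=\frac\rho\nu+\frac{R_\mathrm j}{(\nu b)^2}.
$$

The *longitudinal part* of a vector field is obtained by removing its mean and applying the Fourier multiplier $\mathbf k\mathbf k^{T}/k^2$. This operation acts on each Wiener–Itô kernel separately, so it preserves polynomials.

**Lemma 2.** *Let $\mathcal R(\chi)=\langle q_\gamma(\chi_\gamma)\rangle_\mathrm f$, where the linear functionals $q_\gamma$ are stationary and polynomial in $\eta\setminus\gamma$. Assume that:*

- *$\mathcal R(\chi)$ is unchanged when constants are added to $\chi$ on connected clusters;*
- *for smooth stationary planar fields $U$ with $U$ and $\nabla U$ bounded, $\mathcal R(U)$ is the mean density of $\mathbf j\cdot\nabla U$, where $\mathbf j$ is a stationary vector measure and $w*\mathbf j$ is polynomial.*

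*Let $\mathbf F$ be the longitudinal part of $w*\mathbf j$ at the origin. Then every bounded stationary $\chi$ satisfies*

$$
\mathcal R(\chi)^2\le C\Omega_b\left[\mathbb E|\mathbf F|^2+\nu\langle\|q_\gamma\|_*^2\rangle_\mathrm f\right]\mathcal E(\chi).
\tag{13}
$$

*Proof.* Let $B_t$ be the disc of radius $t$ about the origin. Let $N_t$ count the fillers meeting it, and let $\mathcal E_t$ be the power that $\chi$ dissipates in it. Then $\mathbb E\mathcal E_t=\pi t^2\mathcal E(\chi)$. For a region $A$, put

$$
Z(A)=\min_{\bar\chi\in\mathbb R}\sum_{\gamma\text{ meeting }A}\ \sup_{\gamma\cap A}|\chi_\gamma-\bar\chi|^2 .
$$

*Step 1: small scales.* For $d\le d_0$, divide the square of side $5d$ centered at the origin into five rows and five columns. A filler *spans* such a strip if one of its arcs joins the short sides within the strip.

The spanning fillers of a strip have measure at least $c_0\nu d$, for a constant $c_0>0$. To see this, consider fillers that cross the middle third of the transverse midline, at an angle below $1/20$ to the long axis and at least $3d$ from any free end. Their curvature is at most one, so they all span the strip. The fillers meeting $B_{4d}$ have measure at most $8\pi\nu d$, since each crosses its boundary.

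Call the square *good* if the ten spanning counts and $N_{4d}$ all lie between half and twice their means. By Lemma 1, it is bad with $\mathbb P_Y$-probability at most $Ce^{-c\nu d}$.

Suppose that it is good. A filler meets $B_{4d}$ in a single arc of length at most $8\pi d$. Let $\chi^*_\gamma$ and $o_\gamma$ be the mean and the oscillation of $\chi$ on this arc. Then $\sum o_\gamma^2\le C\rho d\,\mathcal E_{4d}$. At a junction, $|\chi^*_\gamma-\chi^*_{\gamma_1}|\le o_\gamma+o_{\gamma_1}+|[\chi]|$. Summing over pairs that cross in $B_{4d}$ gives

$$
T:=\sum(\chi^*_\gamma-\chi^*_{\gamma_1})^2\le C(\rho\nu d^2+R_\mathrm j)\mathcal E_{4d}=C(\nu d)^2\Omega_d\mathcal E_{4d}.
$$

Every filler spanning a row meets every filler spanning a column. By Jensen's inequality, the averages of $\chi^*$ over the ten spanning families differ by at most $C\sqrt T/(\nu d)$.

A filler meeting the central square $Q$ of side $3d$ must leave the large square. It therefore traverses the width of an outer strip and meets that strip's whole spanning family. Comparing it with the average over this family and summing over fillers, we obtain

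$$
Z(Q)\le C\Big[\frac T{\nu d}+\sum o_\gamma^2\Big]\le C\nu d\,\Omega_d\,\mathcal E_{4d}.
\tag{14}
$$

*Step 2: large scales.* Call a site of $d_0\mathbb Z^2$ good if its square, with $d=d_0$, is good. For $t\ge1$, let $G(t)$ be the event that some nearest-neighbor circuit of good sites surrounds the origin, has its squares in $B_{2t}\setminus B_t$, and belongs to an infinite cluster of good sites.

We apply the Peierls argument [12]. If $G(t)$ fails, planar duality supplies a self-avoiding path of $p\ge ct$ bad sites, with diagonal steps allowed, that starts within $Cp$ of the origin. At least $cp$ of these sites are so far apart that their counts involve disjoint sets of fillers. Each bad site exhibits one of 22 deviations. For large $n_*$, Lemma 1 gives

$$
\mathbb P_Y(G(t)\text{ fails})\le\sum_{p\ge ct}Cp^2(8\cdot22)^pe^{-c\nu p}\le Ce^{-c\nu t}.
\tag{15}
$$

The central spanning arcs of neighboring good sites are connected. On $G(t)$, an infinite filler cluster therefore contains a closed curve in $B_{2t}$ that surrounds $B_t$. It follows that finite clusters meeting $B_t$ lie in $B_{2t}$. Also, all points of infinite clusters in $B_t$ are connected within $B_{2t}$.

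Shift $\chi$ on each finite cluster so that its value at the leftmost point equals its value at the nearest point of an infinite cluster. Break ties by a translation-invariant rule. This preserves stationarity, boundedness, $\mathcal E(\chi)$ and $\mathcal R(\chi)$.

On $G(3t)\cap G(18t)$, the reference points of finite clusters meeting $B_{3t}$ lie in $B_{18t}$. Any two values of $\chi$ in $B_{3t}$ can thus be compared along at most three simple paths in $B_{36t}$. Each path has resistance at most $C(\rho N_{36t}+R_\mathrm jN_{36t}^2)$. Since $\rho,R_\mathrm j\le\nu^2\Omega_b$,

$$
Z(B_{3t})\le C\nu^2N_{36t}^3\,\Omega_b\,\mathcal E_{36t}.
\tag{16}
$$

*Step 3: a smoothed potential.* Put $m=\nu b\ge1$. For a point $y$, take the $\lceil c_0m\rceil$ nearest fillers and the point closest to $y$ on each. Let $U_0(y)$ be the average of $\chi$ over these sample points. Set $U_1=w*U_0$, $U=w*U_1$, $\zeta=\chi-U$, and

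$$
\Phi^2=|\nabla U_1(0)|^2+\frac1{\nu b^2}\sum_\gamma\int_{\gamma\cap B_b}\left(\zeta'^2+\frac{\zeta^2}{b^2}\right)ds .
$$

Suppose that $A\supset B_b$ contains all sample points for $y\in B_{3b}$. Then $|U_0-\bar\chi|^2\le CZ(A)/m$ on $B_{3b}$. The same bound holds for $|U-\bar\chi|^2$, $b^2|\nabla U|^2$ and $b^2|\nabla U_1|^2$ on $B_b$. Consequently,

$$
b^2\Phi^2\le C\left[\frac{\rho\,\mathcal E_b}{\nu}+\Big(1+\frac{N_b}m\Big)\frac{Z(A)}m\right].
\tag{17}
$$

Perform the following tests in order, stopping at the first success.

First, for $i=1,\dots,\lfloor b_0/b\rfloor$, test whether the square with $d=10ib$ is good. If so, at least $\lceil c_0m\rceil$ fillers pass within $d/2$ of the origin. All sample points then lie within $d/2+6b$ of it, and hence in $Q$. Equations (14) and (17) give

$$
b^2\Phi^2\le Ci^2\,\Omega_b\,\mathcal E_{40ib}.
$$

This test is reached with $\mathbb P_Y$-probability at most $Ce^{-ci}$.

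Next, for $t=1,2,\dots$, test $G(t)\cap G(3t)\cap G(18t)$. The event $G(t)$ puts all sample points in $B_{3t}$. Equations (16) and (17) give

$$
b^2\Phi^2\le C\nu^2N_{36t}^4\,\Omega_b\,\mathcal E_{36t}.
$$

This test is reached with $\mathbb P_Y$-probability at most $Ce^{-c\nu t}$. For $t=1$, this holds because the last square tested has $d\ge d_0/2$.

Taking $Y=1$ shows that some test succeeds almost surely. Apply the Cauchy–Schwarz inequality separately on each stopping event. Using $\mathbb E_YN_{36t}^8\le C(\nu t^2)^8$ and $1/b\le\nu$, we find

$$
\frac{\mathbb E(\sqrt Y\,\Phi)}{[\Omega_b\,\mathcal E(\chi)\,\mathbb EY]^{1/2}}\le C\sum_{i\ge1}i^2e^{-ci}+C\sum_{t\ge1}\nu^4t^5e^{-c\nu t}\le C.
\tag{18}
$$

*Step 4: conclusion.* Write $\mathcal R(\chi)=\mathcal R(U)+\mathcal R(\zeta)$. Stationary gradients are orthogonal to constants and to stationary divergence-free fields. Hence $\mathcal R(U)=\mathbb E[\mathbf F\cdot\nabla U_1(0)]$, and Eq. (18) applies with $Y=|\mathbf F|^2$.

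For the other term, use the Riesz representation $q_\gamma(\zeta)=\int(\beta_\gamma'\zeta'+\beta_\gamma\zeta/b^2)\,ds$. The function $\beta_\gamma$ is linear in $q_\gamma$, so

$$
Y=\frac\nu{b^2}\sum_\gamma\int_{\gamma\cap B_b}\left(\beta_\gamma'^{\,2}+\frac{\beta_\gamma^2}{b^2}\right)ds
$$

is a weight. Its mean is $\pi\nu\langle\|q_\gamma\|_*^2\rangle_\mathrm f$. By stationarity, $|\mathcal R(\zeta)|\le\mathbb E(\sqrt Y\Phi)/\pi$. A second use of Eq. (18) proves Eq. (13). ∎

#### 4. The matching lower bound

First let $\xi\le b_0$ and $\lambda\le\nu$. Take $b=\xi=1/\lambda$, so that $\Omega_b=2\rho/\nu$. For the potential (9),

$$
\mathcal E(u,\chi)=a\langle h_\gamma'\chi'\rangle+\mathcal R(\chi),
$$

where $\mathcal R$ has the form required by Lemma 2, with

$$
\begin{aligned}
q_\gamma(\zeta)&=\Big[g\sum(\psi_\gamma-\psi_{\gamma_1})\zeta-g\nu\int\psi_\gamma\zeta\,ds\Big]+a\int V_\gamma'\zeta'\,ds,\\
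\mathbf j&=\sum_\gamma(I+aV_\gamma')\,\mathbf t\,ds .
\end{aligned}
\tag{19}
$$

The first sum runs over the junctions on $\gamma$. The term containing $h_\gamma'$ is controlled by Eq. (11) and the Cauchy–Schwarz inequality. There are four other contributions.

*Junction fluctuations.* By Sec. II B 1, the bracket in Eq. (19) is a Poisson sum with its mean removed. Two fillers cross at most twice, and a point evaluation has squared dual norm at most $Cb$. The contribution of the bracket to $\nu\langle\|q_\gamma\|_*^2\rangle_\mathrm f$ is therefore at most

$$
Cb\,g^2\nu^2\langle\psi^2\rangle .
\tag{20}
$$

Here $g\nu=a/b^2$ and $\langle\psi^2\rangle\le C(n_\mathrm sb^3+n_\mathrm rb^4)$. So Eq. (20) is at most $Ca^2(n_\mathrm s+n_\mathrm rb)$.

*Variation of $V$ along a wire.* Integrate the last term of $q_\gamma$ by parts, keeping the end terms. Since $|V''|\le|\nabla^2V|+|\nabla V|$, its contribution is at most

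$$
C\nu^2a^2\,\mathbb E\left(b^2|\nabla^2V|^2+b|\nabla V|^2\right)\le C\int_0^{2/b}(b^2k^2+b)S\,\frac{dk}k\le Ca^2(n_\mathrm s+n_\mathrm rb).
$$

*First-order part of $\mathbf j$.* We have $a\langle\mathbf t\mathbf t^T\rangle=\sigma_0\mathbb 1$ and $\int\nabla h_\gamma\,d\mu=0$. The first-order Wiener–Itô kernel of $\mathbf j$ is thus $\mathbf j_\gamma+\sigma_0\nabla h_\gamma$. Its divergence has transform $(1-\vartheta)\hat D_\gamma$. By Eq. (8) and $|\hat w|\le C/(1+bk)$, it contributes to $\mathbb E|\mathbf F|^2$

$$
\frac1{2\pi}\int_0^\infty(1-\vartheta)^2|\hat w|^2S\,\frac{dk}k\le Ca^2(n_\mathrm s+n_\mathrm rb).
$$

*Second-order part of $\mathbf j$.* Its kernel is $a(\mathbf t\cdot\nabla h_{\gamma_1})\mathbf t\,ds$, carried by $\gamma$. Resolve $h_{\gamma_1}$ into plane waves with wave vectors $\mathbf p$. Put $f(s)=(\mathbf t\cdot\mathbf p/p)e^{i\mathbf p\cdot\gamma(s)}$, and let $H$ be the squared $L^2$ norm of the longitudinal part of $w*(f\mathbf t\,ds)$.

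For a ring, in terms of the Fourier coefficients of $f$,

$$
H\le\pi\sum_j|j||f_j|^2\le C\|f\|_2\|f'\|_2\le C(1+p).
$$

For a stick, integration over the transverse wave number gives

$$
H\le C\int\frac{|k_1|}{1+b|k_1|}\min\Big(l,\frac2{|k_1-p_1|}\Big)^2dk_1\le C(p+|\ln b|).
$$

The last step uses the subadditivity of $|k|/(1+b|k|)$. Now apply the isometry, and Parseval's identity in the center of $\gamma_1$. The contribution to $\mathbb E|\mathbf F|^2$ is at most

$$
\frac{Cna^2}{\sigma_0^2}\int_0^{2/b}(p+|\ln b|)S(p)\frac{dp}p\le\frac{Ca^2}\nu\Big(\frac{n_\mathrm s}b+n_\mathrm r|\ln b|\Big).
$$

Since $\nu b\ge1$, Eqs. (4), (11) and (13) yield

$$
0\le\mathcal E(u)-\sigma\le C\frac a\Lambda\left(n_\mathrm s+n_\mathrm rb|\ln b|\right).
\tag{21}
$$

Next let $\lambda>\nu$, which includes $R_\mathrm j=0$. Equation (12) still gives the upper bound. For the lower bound, raise $R_\mathrm j$ to $\rho/\nu$. This cannot increase $\sigma$, and it leaves $b=\xi=1/\nu$ unchanged. It changes $\sigma_\mathrm{MF}$ by at most $Ca(n_\mathrm sb+n_\mathrm rb^2)$, which is within the error in Eq. (21). So Eq. (21) holds here too.

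Finally, let $\xi>b_0$, so that $\lambda<1/b_0$. Use $u=x+\psi$ and $b=b_0$, with $V$ omitted from Eq. (19). Now

$$
|\psi|\le C,\qquad |I|\le Cg\nu,\qquad \Omega_b\le\frac{C}{g\nu^2}.
$$

Both Eq. (20) and $\mathbb E|\mathbf F|^2\le Cn\sup I^2$ are at most $Cg^2\nu^3$. Lemma 2 and Eq. (1) give

$$
\sigma_\mathrm{MF}-\sigma\le Cg\nu,\qquad \sigma_\mathrm{MF}\ge cg\nu^2 .
\tag{22}
$$

These bounds extend to $\rho=0$ by monotonicity of $\sigma$ and continuity of $\sigma_\mathrm{MF}$.

#### 5. The junction-dominated case

Let $\rho=0$, fix the composition, and write $\mu=n\bar\mu$. Let $K(\gamma,\gamma_1)$ be the number of crossings of two distinct fillers. Define

$$
(\mathcal Lf)(\gamma)=\int K(\gamma,\gamma_1)[f(\gamma)-f(\gamma_1)]\,\bar\mu(d\gamma_1),\qquad z_\omega(\gamma)=K(\gamma,\omega)(x_\gamma-x_\omega).
$$

The operator $\mathcal L$ is bounded and nonnegative on $L^2(\bar\mu)$. By central symmetry, it annihilates the function $\gamma\mapsto x_\gamma$.

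Consider bounded, translation-invariant kernels $f_\omega(\gamma)$ that vanish when the fillers $\omega$ and $\gamma$ coincide or are sufficiently far apart. With $\mathcal L$ acting on $\gamma$, put

$$
(f,h)=\iint f_\omega(\gamma)h_\omega(\gamma)\,\bar\mu(d\gamma)\,\bar\mu_0(d\omega),\qquad \kappa=\sup_f\left[-2(z,f)-(f,\mathcal Lf)\right].
\tag{23}
$$

Taking $f$ to be a small negative multiple of $z$ shows that $\kappa>0$.

Let $\delta=\eta/n-\bar\mu$, and use the trial potential $u_\gamma=x_\gamma+\int f_\omega(\gamma)\,\delta(d\omega)$. The Mecke formula for pairs and the isometry give

$$
\mathcal E(u)=\sigma_\mathrm{MF}+gn\left[2(z,f)+(f,\mathcal Lf)\right]+O_f(g).
\tag{24}
$$

Comparison with Eq. (22) shows that $\kappa<\infty$.

Choose $f$ within $\varepsilon$ of the supremum, and put $e=z+\mathcal Lf$. Optimizing along any direction $h$ gives

$$
(e,h)^2\le\varepsilon\,(h,\mathcal Lh).
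\tag{25}
$$

In particular, $(e,e)\le C\varepsilon$.

We apply Lemma 2 with $b=b_0$ to $\mathcal E(u,\chi)$. Let $y_\gamma$ be the top point of $\gamma$, and take

$$
q_\gamma(\zeta)=Q_\gamma\zeta(y_\gamma),\qquad Q_\gamma=g\sum_{\gamma_1}K(\gamma,\gamma_1)(u_\gamma-u_{\gamma_1}).
$$

For $\mathbf j$, place the current $gK(u_\gamma-u_{\gamma_1})$ of each unordered pair on the segment from $y_{\gamma_1}$ to $y_\gamma$.

Expand these quantities using $\eta=n(\bar\mu+\delta)$. The integral of a bounded, compactly supported kernel against $\delta^{\otimes p}$, diagonals included, has $L^2$ norm $O(n^{-p/2})$. Indeed, its second moment is $n^{-2p}$ times a sum over partitions of $2p$ variables without singletons, with one factor $n$ per block. Thus, in $L^2$,

$$
\begin{aligned}
Q_\gamma&=gn\int e_\omega(\gamma)\,\delta(d\omega)+O_f(g),\\
w*\mathbf j&=\mathrm{const}+gn^2\int w*\tilde{\mathbf j}_\omega\,\delta(d\omega)+O_f(gn).
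\end{aligned}
$$

Collecting the terms linear in $\delta$ in $\sum_\gamma Q_\gamma U(y_\gamma)$ shows that, for $U\in C_c^\infty$,

$$
\int\tilde{\mathbf j}_\omega\cdot\nabla U=\int e_\omega(\gamma)\,U(y_\gamma)\,\bar\mu(d\gamma).
$$

Take $h_\omega(\gamma)=(w*U_\omega)(y_\gamma)$ in Eq. (25). Integrating the gradient along segments gives $(h,\mathcal Lh)\le C\int\|\nabla U_\omega\|_2^2\,d\bar\mu_0$. By duality, the longitudinal part of $w*\tilde{\mathbf j}_\omega$ has $\bar\mu_0$-averaged squared norm at most $C\varepsilon$.

Both terms in the bracket of Eq. (13) are therefore at most $Cg^2n^3\varepsilon+O_f(g^2n^2)$. Since $\Omega_b\le C/(gn^2)$,

$$
0\le\mathcal E(u)-\sigma\le Cgn\varepsilon+O_f(g).
\tag{26}
$$

Letting $n\to\infty$ and then $\varepsilon\to0$ in Eqs. (24) and (26) proves that $(\sigma_\mathrm{MF}-\sigma)/(gn)\to\kappa$.

## III. Results

We now restore the units.

**Theorem.** *Let $\xi=\max(\lambda^{-1},\nu^{-1})$. There are positive constants $n_*,c,C$, depending only on $l/r$, with the following properties.*

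*(a) The inequality $\sigma\le\sigma_\mathrm{MF}$ always holds. If $nr^2\ge n_*$, then for every composition and all resistances*

$$
0\le1-\frac\sigma{\sigma_\mathrm{MF}}\le C\,\frac{\ln(2+l/\xi)}{\nu l}.
\tag{27}
$$

*(b) If $nr^2\ge n_*$ and $\xi\le cr$, then*

$$
\boxed{\ \sigma=\sigma_\mathrm{MF}-\frac1{\rho\Lambda}\left[\frac{n_\mathrm s}\pi\ln\frac l\xi+\pi n_\mathrm r+\epsilon\right],\qquad|\epsilon|\le C\left(n_\mathrm s+n_\mathrm r\frac\xi r\ln\frac r\xi\right).\ }
\tag{28}
$$

*(c) If $\rho=0$ and $n\to\infty$ at fixed composition, then*

$$
\sigma=\sigma_\mathrm{MF}-[\kappa+o(1)]\,\frac n{R_\mathrm j},
\tag{29}
$$

*where $0<\kappa<\infty$ is given by Eq. (23).*

Part (b) combines Eqs. (12) and (21). Part (a) follows from (b) and Eqs. (6) and (22). Part (c) was proved in Sec. II B 5. For fixed $\rho>0$ and $R_\mathrm j\ge0$, the conditions of (b) hold at all sufficiently large densities.

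**Sticks.** Put $R_\mathrm w=\rho l$ and $\Delta=R_\mathrm w/R_\mathrm j$. At fixed $0<\Delta<\infty$, Eq. (28) becomes

$$
\sigma R_\mathrm w=\frac{nl^2}2-\sqrt{\frac{\pi nl^2}{2\Delta}}-\frac{\ln(nl^2)}{2\pi}+O(1),
\tag{30}
$$

with a remainder that may depend on $\Delta$. For ideal junctions, $R_\mathrm j=0$, the coefficient of the logarithm doubles:

$$
\sigma R_\mathrm w=\frac{nl^2}2-\frac{\ln(nl^2)}\pi+O(1).
\tag{31}
$$

Equation (1) reproduces only the first two terms of Eq. (30). The refined formula of Ref. [5], its Eq. (21), multiplies the square-root term by $1+3\pi/(16nl^2)$ in the isotropic case. The absolute error of both formulas therefore diverges with the density, whereas that of Eq. (30) stays bounded. Equation (31) also shows that, for ideal junctions, $\sigma(n)$ has no straight-line asymptote.

**Rings.** For fixed $\rho>0$ and $R_\mathrm j\ge0$, the conductance is determined up to a vanishing error:

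$$
\sigma=\frac{\pi rn}\rho-\frac{\pi R_\mathrm j}{4\rho^2r^2}-\frac1{2\rho r}+O\!\left(\frac{\ln n}{\sqrt n}\right).
\tag{32}
$$

The third term is missing from the MFA. It does not depend on the junction resistance.

For $\rho=0$, two rings cross twice when their centers are closer than $2r$. Hence $\hat K=16\pi r^2J_1(t)/t$ with $t=2rk$. The symbol of $\mathcal L$ is $\hat K(0)-\hat K(k)$, and $|\hat z|=|\partial\hat K/\partial k_x|$. Equation (23) then gives

$$
\sigma R_\mathrm j=4\pi n^2r^4-8nr^2\int_0^\infty\frac{J_2(t)^2}{t-2J_1(t)}\,dt+o(n).
\tag{33}
$$

This coefficient has the form of the one-loop term in the formal theory of Euclidean random matrices [8]. Part (c) proves that it is the true correction and extends it to sticks and mixtures.

**Mixtures with $l=2\pi r$.** Let $\alpha=n_\mathrm s/n$. At fixed $0<\Delta<\infty$,

$$
\sigma R_\mathrm w=\frac{nl^2}2-\alpha\left[\sqrt{\frac{\pi nl^2}{2\Delta}}+\frac{\ln(nl^2)}{2\pi}\right]+O(1),
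\tag{34}
$$

uniformly in $\alpha$. The insensitivity to composition reported in Ref. [1] thus holds at leading order. At sufficiently high density, however, rings conduct better than the same length of wire in the form of sticks. For $\rho=0$, Eq. (27) proves the linear law of Ref. [1],

$$
\sigma=\frac{4\pi n^2r^4}{R_\mathrm j}\left(1-\alpha+\frac{\pi^2\alpha}3\right)\left[1+O\!\left(\frac1{nr^2}\right)\right],
$$

and Eq. (29) shows that the order of this error cannot be improved.

## IV. Conclusion

The mean-field conductance of a mixture of rings and sticks is an upper bound. It becomes exact in relative terms at high density, uniformly over all ratios of wire to junction resistance. For every fixed composition and pair of resistances, we have identified the leading term of its error. This term is logarithmic in the density when resistive sticks are present, constant for resistive rings alone, and linear when only the junctions have resistance.

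Several questions remain. The constant terms in Eqs. (30) and (31) depend on the network near a stick end and have not been determined. The constants in the theorem have not been evaluated, so the accuracy of the new formulas at moderate densities, and in finite samples with busbars, needs a separate study. Finally, wires of finite thickness make fewer contacts than the planar model assumes [13]. It would be useful to extend the bounds to that case.
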